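\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\title{{\bf The sharp norm inequality for the $q$-deformed commutator and its equality case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the best constant in the inequality $\|AB-qBA\|^2\le c\,\|A\|^2\|B\|^2$ for the Frobenius norm, for every $q>0$ and every matrix size, and we determine the extremal pairs. For complex $q$ we show that the best constant is the same in all sizes $n\ge2$ and give a variational formula for it.
\end{abstract}

\section{Introduction}

Let $M(n)$, $n\ge 2$, be the space of complex $n\times n$ matrices with the Frobenius norm $\|A\|=(\Tr A^*A)^{1/2}$. For $q\in\mathbb C$, the $q$-deformed commutator and its best constant are
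\[
[A,B]_q=AB-qBA,\qquad c_n(q)=\max_{\|A\|=\|B\|=1}\|[A,B]_q\|^2 .
\]
The B\"ottcher--Wenzel inequality says that $c_n(1)=2$. Chru\'sci\'nski, Kimura, Ohno and Singal [CKOS] began the study of $c_n(q)$ for real $q$. One has $c_n(q)=(1-q)^2$ for $q\le0$. For $q>0$ they proved the sharp bound $1+q^2$ when $A$ or $B$ is normal, and observed that it fails in general. This left the following problem, which remained open even for $n=2$ (see [No]).

\medskip
\noindent{\bf Problem 1.} Determine $c_n(q)$ for $q>0$.
\medskip

We solve Problem 1, including the case of equality. Write $\omega=e^{2\pi i/3}$.

\begin{thm}
Let $q\ge0$, and put
\[
r=2-q+2q^2+\sqrt{4+2q-3q^2+2q^3+4q^4},\qquad
c(q)=\frac{r^2\,\bigl(2r-3(1-q)^2\bigr)}{6r^2-16(1-q)^4}.
\]
Then for all $n\ge2$ and $A,B\in M(n)$,
\[
\|AB-qBA\|^2\le c(q)\,\|A\|^2\|B\|^2,
\]
and $c(q)$ is the best constant. For $0<q<1$, equality holds for nonzero $A,B$ if and only if they are scalar multiples of
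\[
U\begin{pmatrix} z&w&0\\ w&\bar z&0\\ 0&0&0_{n-2}\end{pmatrix}U^*,\qquad
U\begin{pmatrix} z&\omega w&0\\ \bar\omega w&\bar z&0\\ 0&0&0_{n-2}\end{pmatrix}U^*,
\]
respectively, where $U$ is unitary and
\[
z=-\sqrt{2\tau-3}+i\sqrt{\tau^2-1},\qquad w=\sqrt{2(\tau+1)(\tau-2)},\qquad \tau=\frac{r}{(1-q)^2}.
\]
For $q>1$ the same holds with $A$ and $B$ interchanged.
\end{thm}

The reduction behind Theorem 1.1 is valid for every complex $q$.

\begin{thm}
Let $q\in\mathbb C$, $\kappa=\bar\omega-q\omega$ and $\kappa'=\omega-q\bar\omega$. For every $n\ge2$,
\[
\sqrt{c_n(q)}=\max_{|\alpha|^2+|\delta|^2\le1}
\Bigl\{|1-q|\,|\alpha^3+\delta^3|+\tfrac32\bigl(1-|\alpha|^2-|\delta|^2\bigr)|\kappa\alpha+\kappa'\delta|\Bigr\},
\]
where $\alpha,\delta\in\mathbb C$. In particular, $c_n(q)$ does not depend on $n$.
\end{thm}

As a consequence, the formula known for $q\le0$ extends exactly to a sector.

\begin{cor}
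Let $q\in\mathbb C$ and $n\ge2$. Then $c_n(q)=|1-q|^2$ if and only if $\re q\le-|q|/2$.
\end{cor}

\noindent{\bf Remark.} The two $2\times2$ blocks in Theorem 1.1 preserve the real plane $\{(\zeta,\bar\zeta):\zeta\in\mathbb C\}$, so they are simultaneously unitarily similar to real matrices. Hence $c(q)$ is also the best constant for real matrices. Nobori [No] also asks for the best constant when $\|A\|^2$ is replaced by the sum of the squares of the two largest singular values of $A$. Theorem 1.1 answers that question for $n=2$ and gives a lower bound in general. We do not settle it for $n\ge3$.

\medskip
\noindent{\bf Example.} We have $c(0)=1$, $c(1)=2$ and $c(\frac12)=1.2803\ldots$. The constant for normal matrices at $q=\frac12$ is $1.25$.
\medskip

The case $q=1$ was conjectured in [BW1]. It was proved for real matrices in [VJ] and [Lu], and for complex matrices in [BW2] and [Au]. We do not use it, so our argument includes another proof. For $0\le q\le1$, Nobori [No] proved
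\[
c_n(q)\le1+q,\qquad c_2(q)\le 1+(\sqrt2-1)q+(2-\sqrt2)q^2 .
\]
An inequality with a trace term, for which see [Su, Corollary 6.3] and the reference there, gives $c_n(q)\le1+q^2+\frac12(1-q)^2$. At $q=\frac12$ these three bounds are $1.5$, $1.353\ldots$ and $1.375$. The main theorem of [Su] concerns a different one-parameter deformation.

Our proof uses the Lagrange equations of a trilinear form. They force an extremal triple to live on a plane, where it turns out to have a symmetry of order three. The multiplicity of a largest eigenvalue also plays a part in the proofs of [Lu] and [BW2], and the entrywise estimate in Lemma 2.4 is the one used in [No] for $2\times2$ matrices.

\section{Notation and preparatory lemmas}

We write $E_{ij}$ for the matrix units and $X^t$ for the transpose. Define
\[
T(A,B,C)=\Tr\bigl([A,B]_q\,C\bigr)=\Tr(ABC)-q\Tr(BAC).
\]
This form is invariant under simultaneous unitary similarity, and
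\begin{equation}\label{sym}
T(A,B,C)=T(B,C,A)=T(B^t,A^t,C^t).
\end{equation}
By the Cauchy--Schwarz inequality, $\lambda:=\sqrt{c_n(q)}$ is the maximum of $|T|$ over triples of matrices of norm one. We call such a triple \emph{extremal} if $|T|=\lambda$. Every pair $A,B$ of norm one with $\|[A,B]_q\|=\lambda$ extends to an extremal triple.

After multiplying $C$ by a unimodular number, we may assume that an extremal triple satisfies $T=\lambda$. Equality in the Cauchy--Schwarz inequality and \eqref{sym} then give
\begin{equation}\label{EL}
[A,B]_q=\lambda C^*,\qquad [B,C]_q=\lambda A^*,\qquad [C,A]_q=\lambda B^*.
\end{equation}
Throughout this section we assume $q\ne0,1$.

\begin{lem}
$\lambda^2>1+|q|^2$.
\end{lem}
\begin{proof}
Take $A=E_{12}+\varepsilon E_{11}$ and $B=E_{21}+E_{22}-\bar qE_{11}$. Then
\[
[A,B]_q=E_{11}+(1+|q|^2)E_{12}-qE_{22}-\varepsilon\bigl(\bar q(1-q)E_{11}+qE_{21}\bigr).
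\]
Since $\|A\|^2=1+|\varepsilon|^2$ and $\|B\|^2=2+|q|^2$, we get
\[
\|[A,B]_q\|^2-(1+|q|^2)\|A\|^2\|B\|^2=-2\re\bigl(\varepsilon\bar q(1-q)\bigr)+O(|\varepsilon|^2).
\]
This is positive for a suitable small $\varepsilon\in\mathbb C$.
\end{proof}

For a positive semidefinite matrix $S$, let $S^{-1/2}$ be the inverse square root on the range of $S$, extended by zero on its kernel.

\begin{lem}
If $AA^*+BB^*\le S$, then $\|S^{-1/2}[A,B]_q\|^2\le\|B\|^2+|q|^2\|A\|^2$.
\end{lem}
\begin{proof}
The $n\times2n$ matrix $K=S^{-1/2}(A\ \ B)$ satisfies $KK^*\le I$, and
\[
S^{-1/2}[A,B]_q=K\begin{pmatrix}B\\-qA\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lem}
Every extremal triple is simultaneously unitarily similar to a triple of the form
$(A_0\oplus0_{n-2},\,B_0\oplus0_{n-2},\,C_0\oplus0_{n-2})$ with $A_0,B_0,C_0\in M(2)$. In particular, $c_n(q)=c_2(q)$.
\end{lem}
\begin{proof}
Assume $T(A,B,C)=\lambda$. By \eqref{EL}, the matrices $\lambda(AA^*+BB^*+CC^*)$ and $\lambda(A^*A+B^*B+C^*C)$ are both equal to
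\[
ABC+BCA+CAB-q(ACB+BAC+CBA).
\]
Hence we may put
\[
S=AA^*+BB^*+CC^*=A^*A+B^*B+C^*C.
\]
The first expression for $S$, together with \eqref{EL} and Lemmas 2.1 and 2.2, gives
\[
\|S^{-1/2}C^*\|^2=\lambda^{-2}\|S^{-1/2}[A,B]_q\|^2\le\frac{1+|q|^2}{\lambda^2}<1 .
\]
The same bound holds for $A^*$ and $B^*$. The second expression for $S$ now gives
\[
\operatorname{rank}S=\Tr\bigl(S^{-1/2}SS^{-1/2}\bigr)
=\|S^{-1/2}A^*\|^2+\|S^{-1/2}B^*\|^2+\|S^{-1/2}C^*\|^2<3 .
\]
So $\ker S$ has codimension at most two. It is annihilated by $A,B,C$ and by their adjoints, which proves the lemma.
\end{proof}

For the rest of this section let $n=2$. We write $X\sim Y$ if $X$ is a unimodular multiple of $Y$.

\begin{lem}
If $(A,B,C)$ and $(A',B',C)$ are extremal, then $A'\sim A$ and $B'\sim B$.
\end{lem}
\begin{proof}
Take a singular value decomposition $C=U\operatorname{diag}(\sigma_1,\sigma_2)V^*$, with $\sigma_1\ge\sigma_2$ and $\sigma_1^2+\sigma_2^2=1$. For $Z\in M(2)$ put $(x_{ij})=V^*ZV$ and $(y_{ij})=U^*ZU$. The $(i,j)$ entry of $U^*[C,Z]_qV$ is $\sigma_ix_{ij}-q\sigma_jy_{ij}$. For $(i,j)\ne(1,1)$ we have $\sigma_i^2+\sigma_j^2\le1$, and hence
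\[
|\sigma_ix_{ij}-q\sigma_jy_{ij}|^2\le|x_{ij}|^2+|q|^2|y_{ij}|^2 .
\]
Therefore $\|[C,Z]_q\|^2\le(1+|q|^2)\|Z\|^2$ on the subspace $x_{11}=qy_{11}$, which has codimension at most one. By Lemma 2.1, the largest singular value $\lambda$ of the map $Z\mapsto[C,Z]_q$ is simple.

Both $A$ and $A'$ are unit singular vectors for $\lambda$, so $A'\sim A$. Finally, \eqref{EL} gives $B'\sim\lambda^{-1}[C,A']_q^*\sim\lambda^{-1}[C,A]_q^*\sim B$.
\end{proof}

\begin{lem}
After a simultaneous unitary similarity and multiplication of its members by unimodular numbers, every extremal triple has the form
\begin{equation}\label{nf}
A=\begin{pmatrix}\alpha&u\\v&\delta\end{pmatrix},\qquad
B=\begin{pmatrix}\alpha&\omega u\\\bar\omega v&\delta\end{pmatrix},\qquad
C=\begin{pmatrix}\alpha&\bar\omega u\\\omega v&\delta\end{pmatrix}.
\end{equation}
\end{lem}
\begin{proof}
Every $2\times2$ matrix is unitarily similar to a symmetric matrix. Indeed, write it as $H+iK$ with $H,K$ Hermitian, diagonalize $H$, and then make $K$ real by a diagonal unitary. So there is a map $\theta_C(X)=WX^tW^*$, with $W$ unitary, such that $\theta_C(C)=C$.

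By \eqref{sym}, the triple $(\theta_C(B),\theta_C(A),C)$ is extremal. Lemma 2.4 gives $\theta_C(A)\sim B$ and $\theta_C(B)\sim A$. The same argument for the triple $(B,C,A)$ gives a map $\theta_A$ of the same kind with $\theta_A(A)=A$, $\theta_A(B)\sim C$ and $\theta_A(C)\sim B$.

The composition $\phi=\theta_C\theta_A$ is conjugation by a unitary matrix $R$, and
\[
\phi(A)\sim B,\qquad\phi(B)\sim C,\qquad\phi(C)\sim A .
\]
We may therefore assume that $B=\phi(A)$, $C=\phi^2(A)$ and that $R$ is diagonal. Then $\phi$ fixes the diagonal entries and multiplies the $(1,2)$ and $(2,1)$ entries by $\zeta$ and $\bar\zeta$, for some $|\zeta|=1$.

The diagonal of $A$ is not zero, since otherwise $T(A,B,C)=0$. Thus $\phi^3(A)\sim A$ implies $\phi^3(A)=A$. So either $A$ is diagonal, in which case \eqref{nf} holds, or $\zeta^3=1$. If $\zeta=\omega$, we have \eqref{nf}. If $\zeta=\bar\omega$, we obtain it by interchanging the two basis vectors.

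If $\zeta=1$, then $A=B=C$ and $\lambda=|1-q|\,|\Tr A^3|$. Testing $T$ on $(E_{11},E_{11},E_{11})$ shows that $\lambda\ge|1-q|$, so $|\Tr A^3|\ge1$. Since $\|A\|=1$, the Schur triangular form of $A$ must be $\operatorname{diag}(\alpha,0)$, up to the order of the entries. This is again of the form \eqref{nf}.
\end{proof}

\section{Proof of the main results}

For the matrices \eqref{nf}, multiplying out gives
\begin{align*}
\Tr(ABC)&=\alpha^3+\delta^3+3uv(\bar\omega\alpha+\omega\delta),\\
\Tr(BAC)&=\alpha^3+\delta^3+3uv(\omega\alpha+\bar\omega\delta).
\end{align*}
Hence
\begin{equation}\label{cubic}
T(A,B,C)=(1-q)(\alpha^3+\delta^3)+3uv(\kappa\alpha+\kappa'\delta).
\end{equation}
All three matrices have squared norm $|\alpha|^2+|\delta|^2+|u|^2+|v|^2$.

\medskip
\noindent{\bf Proof of Theorem 1.2.} Let $q\ne0,1$. By Lemmas 2.3 and 2.5, $\lambda$ is the maximum modulus of the cubic form \eqref{cubic} on the unit sphere of $\mathbb C^4$. For fixed $\alpha,\delta$, the product $uv$ can be any complex number of modulus at most $\frac12(1-|\alpha|^2-|\delta|^2)$. This gives the formula. Both of its sides are continuous in $q$, so it also holds for $q=0,1$. \qed

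\medskip
\noindent{\bf Proof of Theorem 1.1.} We have $[A,B]_q=-q[B,A]_{1/q}$ and $c(q)=q^2c(1/q)$, and $\tau$ is unchanged when $q$ is replaced by $1/q$. By this symmetry and continuity, it suffices to treat $0<q<1$. Put
\[
p=1-q,\qquad m=1+q,\qquad k=|\kappa|^2=1+q+q^2 .
\]
Then $\kappa=-\frac12(p+i\sqrt3\,m)$ and $\kappa'=\bar\kappa$. Take any extremal triple, and bring it to the form \eqref{nf} by Lemmas 2.3 and 2.5. We determine its entries in three steps.

\medskip
\noindent\underline{Step 1}: $|u|=|v|\ne0$ and $|\alpha|=|\delta|\ne0$.

Multiply the triple by a unimodular number so that $T=\lambda$. The real part of \eqref{cubic} then attains its maximum on the unit sphere at $(\alpha,\delta,u,v)$. With $L=\kappa\alpha+\bar\kappa\delta$, the Lagrange equations are
\begin{equation}\label{lag}
p\alpha^2+\kappa uv=\lambda\bar\alpha,\qquad p\delta^2+\bar\kappa uv=\lambda\bar\delta,\qquad
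vL=\lambda\bar u,\qquad uL=\lambda\bar v .
\end{equation}
If $uv=0$, then \eqref{cubic} gives $\lambda\le p<1$, contrary to Lemma 2.1. So $uv\ne0$. Now \eqref{lag} shows that $\alpha\delta\ne0$, $|u|=|v|$ and $|L|=\lambda$. Put
\[
a=|\alpha|^2,\qquad d=|\delta|^2,\qquad s=|uv|,\qquad X=\kappa\alpha uv,\qquad Y=\bar\kappa\delta uv .
\]
Then
\[
a+d+2s=1,\qquad X+Y=\lambda s,\qquad |X|^2=ks^2a,\qquad |Y|^2=ks^2d .
\]
Since $|X|^2-|Y|^2=\lambda s\re(X-Y)$, it follows that
\begin{equation}\label{one}
\lambda\re(X-Y)=ks(a-d).
\end{equation}
The first equation of \eqref{lag} gives $p\alpha^3=\lambda a-X$. Taking squared moduli and dividing by $a$, we find
\[
2\lambda\re X=\lambda^2a-p^2a^2+ks^2 .
\]
The same identity holds with $Y,d$ in place of $X,a$. Subtracting,
\begin{equation}\label{two}
2\lambda\re(X-Y)=(a-d)\bigl(\lambda^2-p^2(a+d)\bigr).
\end{equation}
Suppose that $a\ne d$. Comparing \eqref{one} and \eqref{two}, and using $k-p^2=3q$, we get
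\[
\lambda^2=p^2(a+d)+k(1-a-d)=k-3q(a+d).
\]
On the other hand $\lambda^2=|L|^2\le2k(a+d)$, so Lemma 2.1 gives
\[
a+d>\frac{1+q^2}{2(1+q+q^2)}\ge\frac13 .
\]
Hence $\lambda^2<k-q=1+q^2$, which contradicts Lemma 2.1. Thus $a=d$.

\medskip
\noindent\underline{Step 2}: the position of $\alpha$.

By Step 1, we may multiply the triple by another unimodular number so that $\delta=\bar\alpha$. Then $|uv|=\frac12-|\alpha|^2>0$ and
\begin{equation}\label{real}
\lambda=\bigl|\,2p\re\alpha^3+6uv\re(\kappa\alpha)\bigr|
\le H(\alpha):=2p|\re\alpha^3|+3(1-2|\alpha|^2)|\re(\kappa\alpha)| .
\end{equation}
By Theorem 1.2, $H\le\lambda$ on the disc $|\alpha|^2\le\frac12$. So equality holds in \eqref{real}, and $\alpha$ is a maximum point of $H$. Changing the sign of the triple if necessary, we assume $\re(\kappa\alpha)\ge0$.

The point $\bar\kappa$ lies in the interior of the closed sector $\Sigma=\{\pi/2\le\arg\le2\pi/3\}$, and $\re(\kappa\alpha)$ is the Euclidean inner product of $\bar\kappa$ and $\alpha$. If $\alpha\notin\Sigma$, then one of the two lines bounding $\Sigma$ strictly separates $\alpha$ from $\bar\kappa$. Reflection in that line preserves $|\alpha|$ and $|\re\alpha^3|$, and strictly increases $\re(\kappa\alpha)$. This is impossible at a maximum point of $H$. Hence $\alpha\in\Sigma$.

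Write $\alpha=\xi+i\eta$. Then $\xi\le0$, $\eta>0$, $\re\alpha^3\ge0$ and $\re(\kappa\alpha)>0$. Therefore $\alpha$ is an interior maximum point, with value $\lambda$, of the function
\[
G(\alpha)=p(\alpha^3+\bar\alpha^3)+3\bigl(\tfrac12-|\alpha|^2\bigr)(\kappa\alpha+\bar\kappa\bar\alpha),
\]
since $G\le H$ on the disc and the two functions agree at our point.

\medskip
\noindent\underline{Step 3}: solution of the critical point equations.

Put $\Lambda=\kappa\alpha+\bar\kappa\bar\alpha$, and recall that $s=\frac12-|\alpha|^2>0$. The equation $\partial G/\partial\alpha=0$ reads
\[
p\alpha^2+\kappa s=\Lambda\bar\alpha .
\]
Multiplying by $\alpha$ and adding the complex conjugate gives $p(\alpha^3+\bar\alpha^3)=(2|\alpha|^2-s)\Lambda$. Hence $\lambda=G(\alpha)=\Lambda$. Taking real and imaginary parts, and using the definition of $\Lambda$, we obtain
\begin{equation}\label{crit}
p\Bigl(\xi^2-\eta^2-\frac s2\Bigr)=\lambda\xi,\qquad
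(\lambda+2p\xi)\eta=\frac{\sqrt3}{2}\,ms,\qquad
\sqrt3\,m\eta=\lambda+p\xi .
\end{equation}
The first equation excludes $\xi=0$. So we can write $\lambda=-pt\xi$, and the second equation shows that $t>2$. Multiply the second equation by $\eta$ and substitute the third. The first two equations then become
\[
\eta^2+\frac s2=(t+1)\xi^2,\qquad (t-2)\eta^2=(t-1)\frac s2 .
\]
Together with $\xi^2+\eta^2+s=\frac12$, they give
\begin{equation}\label{sol}
\xi^2=\frac{2t-3}{2(3t^2-8)},\qquad
\eta^2=\frac{t^2-1}{2(3t^2-8)},\qquad
s=\frac{(t+1)(t-2)}{3t^2-8}.
\end{equation}
Squaring the third equation of \eqref{crit} now yields $3m^2(t+1)=p^2(t-1)(2t-3)$, that is,
\[
2p^2t^2-(5p^2+3m^2)t+3(p^2-m^2)=0 .
\]
Since $m>p$, this equation has exactly one positive root. We have $5p^2+3m^2=4(2-q+2q^2)$, and the discriminant is
\[
p^4+54p^2m^2+9m^4=16(4+2q-3q^2+2q^3+4q^4).
\]
Hence $t=r/p^2=\tau$, and
\[
c_n(q)=\lambda^2=p^2\tau^2\xi^2=\frac{p^2\tau^2(2\tau-3)}{2(3\tau^2-8)}=c(q).
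\]

It remains to treat equality. Since $\xi<0$ and $\alpha\in\Sigma$, we have $\re\alpha^3=\xi(\xi^2-3\eta^2)>0$. Equality in \eqref{real} therefore forces $uv>0$. Conjugating by a diagonal unitary matrix, we arrange that $u=v=\sqrt s$. By \eqref{sol}, the matrices $A,B$ in \eqref{nf} are then the two blocks in Theorem 1.1, divided by $\sqrt{2(3\tau^2-8)}$. So every pair attaining equality has the stated form.

Conversely, an extremal pair exists by compactness, and equality is preserved by scaling and by simultaneous unitary similarity. Hence every pair of the stated form attains equality. \qed

\medskip
\noindent{\bf Proof of Corollary 1.3.} We have $|\kappa|=|1-q\bar\omega|$ and $|\kappa'|=|1-q\omega|$. So the condition $\re q\le-|q|/2$ is equivalent to $\max\{|\kappa|,|\kappa'|\}\le|1-q|$.

Assume that it holds, and put $x=|\alpha|$, $y=|\delta|$. The expression in Theorem 1.2 is at most $|1-q|$ times
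\[
x^3+y^3+\tfrac32(1-x^2-y^2)(x+y)=\tfrac32(x+y)-\tfrac12(x+y)^3\le1 .
\]
The value $|1-q|$ is attained at $(\alpha,\delta)=(1,0)$, so $c_n(q)=|1-q|^2$.

Now suppose that $|\kappa|>|1-q|$. At $(\alpha,\delta)=(x,0)$ the expression is
\[
g(x)=|1-q|x^3+\tfrac32|\kappa|x(1-x^2).
\]
Since $g(1)=|1-q|$ and $g'(1)=3(|1-q|-|\kappa|)<0$, we get $c_n(q)>|1-q|^2$. If $|\kappa'|>|1-q|$, use $(\alpha,\delta)=(0,x)$ instead. \qed

\begin{thebibliography}{CKOS}
\bibitem[Au]{Au} K. M. R. Audenaert, \emph{Variance bounds, with an application to norm bounds for commutators}, Linear Algebra Appl. 432 (2010), 1126--1143.
\bibitem[BW1]{BW1} A. B\"ottcher and D. Wenzel, \emph{How big can the commutator of two matrices be and how big is it typically?}, Linear Algebra Appl. 403 (2005), 216--228.
\bibitem[BW2]{BW2} A. B\"ottcher and D. Wenzel, \emph{The Frobenius norm and the commutator}, Linear Algebra Appl. 429 (2008), 1864--1885.
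\bibitem[CKOS]{CKOS} D. Chru\'sci\'nski, G. Kimura, H. Ohno and T. Singal, \emph{Bounding the Frobenius norm of a $q$-deformed commutator}, Linear Algebra Appl. 646 (2022), 95--106.
\bibitem[Lu]{Lu} Z. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. 261 (2011), 1284--1308.
\bibitem[No]{No} M. Nobori, \emph{A note on some upper bounds for the Frobenius norm of the $q$-deformed commutator}, arXiv:2608.03897.
\bibitem[Su]{Su} T. Suzuki, \emph{Second compounds and the one-parameter B\"ottcher--Wenzel conjecture for $q<-1$}, arXiv:2612.35172.
\bibitem[VJ]{VJ} S.-W. Vong and X.-Q. Jin, \emph{Proof of B\"ottcher and Wenzel's conjecture}, Oper. Matrices 2 (2008), 435--442.
\end{thebibliography}
\end{document}
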